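\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{conc}{Conclusion}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defn}[prop]{Definition}
\newtheorem{claim}[prop]{Claim}
\newtheorem{fact}[prop]{Fact}
\theoremstyle{remark}
\newtheorem*{problem}{Problem}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cf}{cf}
\newcommand{\id}{\mathcal{I}}
\newcommand{\jd}{\mathcal{J}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\az}{{\aleph_0}}
\newcommand{\ao}{{\aleph_1}}
\newcommand{\subs}{\subseteq}
\newcommand{\Pp}{\textup{(P)}}
\newcommand{\Fp}{\textup{(F)}}
\numberwithin{equation}{section}

\begin{document}
\title{Gently solving Kat\v{e}tov's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
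We prove that every compact space with a hereditarily normal square is
metrizable in the model of $2^\az<2^\ao$ constructed by Eisworth,
Nyikos, and Shelah in 1998. This comes from an equivalence: under a
dichotomy that holds in their model, and that follows from the P--ideal
dichotomy together with $\mathfrak b>\ao$, Kat\v{e}tov's problem has a
positive answer if and only if there is no Q--set. We also show that
$2^\az<2^\ao$ is consistent with there being no compact L--spaces, and
indeed no L--subspaces of compact spaces of countable tightness.
\end{abstract}
\maketitle

\section{Introduction and Notation}

In \cite{Ka}, Kat\v{e}tov proves that a compact space is metrizable if
its cube is hereditarily normal, and asks whether the square is enough.
Two consistent counterexamples appear in \cite{GN}: Nyikos obtains one
from a Q--set, and Gruenhage obtains one from CH. Eisworth, Nyikos, and
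Shelah \cite{ENS} built a model of $2^\az<2^\ao$ with no locally compact
first countable S--spaces, and noted that a counterexample in their model
would have to be a compact L--space. They close with two hopes. The
first is that their model already settles Kat\v{e}tov's problem. The
second is that compact L--spaces can be killed by adding further
iterands, without giving up $2^\az<2^\ao$.

Kat\v{e}tov's problem was afterwards solved by Larson and Todorcevic
\cite{LT}, who force with a coherent Souslin tree over a model of a
fragment of Martin's Axiom. Their model has no compact L--spaces, but it
satisfies $2^\az=2^\ao$. As far as we know, both questions of \cite{ENS}
have remained open.

We show that both hopes were justified. In the model of \cite{ENS},
exactly as it was defined there, every compact space with a hereditarily
normal square is metrizable (Theorem \ref{MAIN}). After a change in the
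successor steps of the iteration, the L--space half of Szentmikl\'ossy's
theorem \cite{Sz} holds in full: no compact space of countable tightness
contains an L--space (Theorem \ref{MAIN2}). Both models satisfy
$2^\az<2^\ao$, and no large cardinals are used.

Behind the first result is an exact criterion. We isolate a dichotomy
\Pp, which follows from the P--ideal dichotomy (PID) together with
$\mathfrak b>\ao$, and prove in Theorem \ref{equiv} that under \Pp
\begin{quote}
every compact space with a hereditarily normal square is metrizable if
and only if there is no Q--set.
\end{quote}
The point is that one need not kill compact L--spaces in order to solve
Kat\v{e}tov's problem. Under \Pp, every space of countable spread has
property K (Theorem \ref{thmK}), so the square of a counterexample is
ccc. In ZFC, a first countable, hereditarily normal ccc space either has
countable spread or yields a Q--set (Theorem \ref{thmQ}). For the second
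result we add a principle \Fp\ about $F_\sigma$ ideals, which improves
property K to precaliber $\ao$ (Theorem \ref{thmprec}).

Through Stone duality these theorems say something about Boolean
algebras. In the model of \cite{ENS}, an algebra in which no ideal has an
uncountable minimal set of generators has property K. In our second model
it has precaliber $\ao$, and an algebra all of whose ideals are countably
generated is $\sigma$--centered.

There is little room to spare in the hypotheses. PID is consistent with
CH \cite{AT,To}, so by Gruenhage's example PID alone does not give the
criterion, and by Kunen's example \cite{Ku} it does not remove compact
L--spaces. PID together with $\mathfrak p>\ao$ does remove them, as
Mildenberger and Zdomskyy show in a more general setting \cite{MZ}. But
$\mathfrak p>\ao$ gives a Q--set and $2^\az=2^\ao$, so it cannot be used
here.

Several ideas are borrowed. The forcing is that of \cite{ENS}, and the
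use of the ideal orthogonal to a family of neighborhoods, in particular
in Proposition \ref{propS}, follows \cite{AT} and \cite{ENS}. The
separable case of Theorem \ref{thmQ} goes back to Heath \cite{He}; see
also \cite{GN}. Combining PID and $\mathfrak b>\ao$ with a hypothesis on
$F_\sigma$ ideals is an idea of Raghavan and Todorcevic \cite{RT}, who
use it for cofinal types.

All spaces are regular and Hausdorff. A space has \emph{countable
spread} if its discrete subspaces are countable. An \emph{L--space} is a
hereditarily Lindel\"of space that is not separable. A space has
\emph{property K} (respectively, \emph{precaliber $\ao$}) if for every
sequence $\langle U_\alpha:\alpha<\omega_1\rangle$ of non--empty open
sets there is an uncountable $A\subs\omega_1$ such that any two
(respectively, any finitely many) of the sets $U_\alpha$ with
$\alpha\in A$ have a common point. A \emph{Q--set} is an uncountable
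subset of $2^\omega$ all of whose subsets are relatively $G_\delta$.
Counting $G_\delta$ sets shows that there are none if $2^\az<2^\ao$.
Forcing appears only in the last section.

\begin{defn}
\label{defP}
\Pp\ is the statement that for every sequence
$\langle A_\xi:\xi<\omega_1\rangle$ of subsets of $\omega_1$ there is an
uncountable $B\subs\omega_1$ such that either
\begin{enumerate}
\item[(a)] $B\cap A_\xi$ is finite for every $\xi$, or
\item[(b)] every infinite subset of $B$ has infinite intersection with
some $A_\xi$.
\end{enumerate}
\end{defn}

An ideal $\id$ of countable subsets of $\omega_1$ that contains the
finite sets is a \emph{P--ideal} if for any $C_n\in\id$ ($n<\omega$)
there is $C\in\id$ with $C_n\subs^*C$ for all $n$. PID implies that for
every such ideal there is an uncountable $B\subs\omega_1$ such that
either all countable subsets of $B$ are in $\id$, or no infinite subset
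of $B$ is in $\id$. The following standard computation will be used
twice.

\begin{claim}
\label{pideal}
Given $\langle A_\xi:\xi<\omega_1\rangle$, let $\id$ be the ideal of all
countable subsets of $\omega_1$ having finite intersection with every
$A_\xi$. Let $C_n\in\id$ for $n<\omega$, let $e:\bigcup_nC_n\to\omega$ be
one--to--one, and let $f_\xi(n)$ be the least $m$ such that
$e[C_n\cap A_\xi]\subs m$. If $r\in\omega^\omega$ eventually dominates
every $f_\xi$, then
$$C=\bigcup_{n<\omega}\{\eta\in C_n:e(\eta)\geq r(n)\}$$
is in $\id$, and $C_n\subs^*C$ for all $n$. In particular, PID and
$\mathfrak b>\ao$ together imply \Pp.
\end{claim}
\begin{proof}
The $n$th term of the union omits only finitely many points of $C_n$. It
has finite intersection with $A_\xi$, and it misses $A_\xi$ whenever
$r(n)\geq f_\xi(n)$. This proves the first assertion. So $\id$ is a
P--ideal if $\mathfrak b>\ao$, and the two alternatives of PID for $\id$
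are (a) and (b).
\end{proof}

\section{Handling Products}

In this section we show that \Pp\ imposes a productive chain condition on
all spaces of countable spread. No compactness or first countability is
involved.

\begin{lem}
\label{free}
Let $B\subs\omega_1$ be uncountable, and for $\alpha\in B$ let
$U_\alpha$ be an open neighborhood of a point $x_\alpha$ in the space
$X$. Suppose one of the following holds:
\begin{enumerate}
\item $\{\alpha\in B:x_\beta\in U_\alpha\}$ is finite for each
$\beta\in B$;
\item $\{\beta\in B:x_\beta\in U_\alpha\}$ is finite for each
$\alpha\in B$.
\end{enumerate}
Then $X$ has an uncountable discrete subspace.
\end{lem}
\begin{proof}
For $\gamma\in B$, let $s_\gamma$ be the finite set that the hypothesis
associates with $\gamma$. Note that $\gamma\in s_\gamma$. Choose an
uncountable $C\subs B$ such that $\langle s_\gamma:\gamma\in C\rangle$ is
a $\Delta$--system, and remove the elements of its root from $C$. Now
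$\alpha\notin s_\beta$ for any distinct $\alpha,\beta\in C$. In either
case this says that $x_\beta\notin U_\alpha$ for any distinct
$\alpha,\beta\in C$. So $\{x_\alpha:\alpha\in C\}$ is uncountable and
discrete.
\end{proof}

\begin{lem}
\label{key}
Assume \Pp. Let $X$ have countable spread, and for $\alpha<\omega_1$ let
$U_\alpha$ be an open neighborhood of a point $x_\alpha\in X$. Put
$$A_\beta=\{\alpha<\omega_1:x_\beta\in U_\alpha\}.$$
Then there is an uncountable $B\subs\omega_1$ such that every infinite
subset of $B$ has infinite intersection with some $A_\beta$.
\end{lem}
\begin{proof}
Apply \Pp\ to $\langle A_\beta:\beta<\omega_1\rangle$. Alternative (a) is
ruled out by case (1) of Lemma \ref{free}, so (b) holds.
\end{proof}

\begin{thm}
\label{thmK}
Assume \Pp. Every space of countable spread has property K.
\end{thm}
\begin{proof}
Given non--empty open sets $U_\alpha$ for $\alpha<\omega_1$, pick
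$x_\alpha\in U_\alpha$ and let $B$ be as in Lemma \ref{key}. Every
infinite subset of $B$ contains distinct $\alpha,\alpha'$ lying in a
common $A_\beta$, and then $x_\beta\in U_\alpha\cap U_{\alpha'}$. So no
infinite subset of $B$ indexes pairwise disjoint sets. By the
Dushnik--Miller theorem $\omega_1\to(\omega_1,\omega)^2$ \cite{DM}, some
uncountable subset of $B$ indexes pairwise intersecting sets.
\end{proof}

\begin{conc}
\label{concccc}
Assume \Pp. If $X$ and $Y$ have countable spread, then $X\times Y$ is
ccc.
\end{conc}
\begin{proof}
Given $\ao$ non--empty open rectangles, apply Theorem \ref{thmK} to their
first factors, and then to the second factors of those that remain. Any
two of the surviving rectangles meet.
\end{proof}

\section{Handling Hereditary Normality}

We now pass from the ccc to countable spread, and from countable spread
to the hereditary Lindel\"of property. The first step is a theorem of
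ZFC. In a separable space, one codes subsets of a discrete set by subsets
of a fixed countable dense set. A ccc space has no such set to offer, but
a diagonal argument produces a countable family of open sets that does
the same job on an uncountable part of the discrete set.

\begin{thm}
\label{thmQ}
If some first countable, hereditarily normal ccc space has an uncountable
discrete subspace, then there is a Q--set.
\end{thm}
\begin{proof}
Let $Z$ be such a space, and let $\{d_\alpha:\alpha<\omega_1\}$ be a
one--to--one enumeration of a discrete subspace. Fix open neighborhood
bases $\{B(\alpha,n):n<\omega\}$ at the points $d_\alpha$, and for
$\delta<\omega_1$ let
$$\B_\delta=\{B(\alpha,n):\alpha<\delta,\ n<\omega\}.$$
For $A\subs E\subs\omega_1$, say that $A$ is \emph{coded by $\B_\delta$
on $E$} if there is $\W\subs\B_\delta$ such that
\begin{equation}
\label{code}
A=\Bigl\{\alpha\in E:d_\alpha\in\cl\bigcup\W\Bigr\}.
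\end{equation}

\begin{claim}
\label{coded}
Every $A\subs\omega_1$ is coded on $\omega_1$ by some $\B_\delta$.
\end{claim}
\begin{proof}
Each of the sets $\{d_\alpha:\alpha\in A\}$ and
$\{d_\alpha:\alpha\notin A\}$ misses the closure of the other. By
hereditary normality they are contained in disjoint open sets $O$ and
$O'$, respectively. Let
$$\W'=\{B(\alpha,n):\alpha\in A,\ n<\omega,\ B(\alpha,n)\subs O\}.$$
Since $Z$ is ccc, there is a countable $\W\subs\W'$ whose union is dense
in $\bigcup\W'$. Choose $\delta$ with $\W\subs\B_\delta$. If
$\alpha\in A$, then $d_\alpha\in\bigcup\W'\subs\cl\bigcup\W$. If
$\alpha\notin A$, then $O'$ is a neighborhood of $d_\alpha$ that misses
$\bigcup\W$.
\end{proof}

\begin{claim}
\label{uniform}
There are an uncountable $E\subs\omega_1$ and a $\delta<\omega_1$ such
that every subset of $E$ is coded by $\B_\delta$ on $E$.
\end{claim}
\begin{proof}
Partition $\omega_1$ into uncountable sets $E_\delta$ for
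$\delta<\omega_1$. If the claim fails, we can choose for each $\delta$ a
set $A_\delta\subs E_\delta$ that is not coded by $\B_\delta$ on
$E_\delta$. By Claim \ref{coded}, the set $A=\bigcup_\delta A_\delta$ is
coded on $\omega_1$ by some $\B_\delta$. The same family $\W$ then codes
$A\cap E_\delta=A_\delta$ on $E_\delta$, a contradiction.
\end{proof}

Fix such $E$ and $\delta$. The set $\B_\delta\times\omega$ is countably
infinite, so $2^{\B_\delta\times\omega}$ is a copy of the Cantor set.
Define $c:E\to2^{\B_\delta\times\omega}$ by
$$c(\alpha)(W,n)=1\iff W\cap B(\alpha,n)\neq\emptyset.$$
Given $A\subs E$, choose $\W\subs\B_\delta$ as in (\ref{code}), and put
$$G_A=\bigcap_{n<\omega}\ \bigcup_{W\in\W}
\{y\in2^{\B_\delta\times\omega}:y(W,n)=1\}.$$
This is a $G_\delta$ set. For $\alpha\in E$, we have $c(\alpha)\in G_A$
if and only if every $B(\alpha,n)$ meets $\bigcup\W$, that is, if and
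only if $\alpha\in A$. Applying this to singletons shows that $c$ is
one--to--one. Applying it to arbitrary $A$ shows that $c[E]$ is a Q--set.
\end{proof}

The second step is the part of the S--space argument that needs only \Pp.

\begin{prop}
\label{propS}
Assume \Pp. Every first countable Lindel\"of space of countable spread is
hereditarily Lindel\"of.
\end{prop}
\begin{proof}
Let $Z$ be a counterexample, so $Z$ has an open subspace $U$ that is not
Lindel\"of. Note that $Z$ is completely regular and that its cozero sets,
being $F_\sigma$, are Lindel\"of. Hence $U$ is not a countable union of
cozero sets. We can therefore choose, by recursion on $\alpha<\omega_1$,
points $z_\alpha\in U$ and continuous functions $g_\alpha:Z\to[0,1]$ such
that
\begin{itemize}
\item $g_\alpha(z_\alpha)=1$ and $g_\alpha$ vanishes outside $U$, and
\item $g_\alpha(z_\beta)=0$ whenever $\alpha<\beta$.
\end{itemize}
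Let $V_\alpha=\{z:g_\alpha(z)>0\}$ and
$V_{\alpha,n}=\{z:g_\alpha(z)>1/(n+2)\}$. Then
$z_\alpha\in V_{\alpha,0}$ and $\cl V_{\alpha,n}\subs V_\alpha$.

Apply \Pp\ to the $\ao$ sets $\{\beta:z_\beta\in V_{\alpha,n}\}$.
Alternative (a) is ruled out by case (2) of Lemma \ref{free}, so let $B$
satisfy (b), and let $Y=\cl\{z_\beta:\beta\in B\}$.

We claim that $Y\subs\bigcup_\alpha V_\alpha$. Let $z\in Y$; we may assume
that $z$ is not one of the $z_\beta$. By first countability, $z$ is the
limit of a sequence $\langle z_{\beta_k}:k<\omega\rangle$ with distinct
indices $\beta_k\in B$. By (b), some $V_{\alpha,n}$ contains infinitely
many of its terms. So $z\in\cl V_{\alpha,n}\subs V_\alpha$.

As $Y$ is Lindel\"of, $Y\subs\bigcup_{\alpha<\delta}V_\alpha$ for some
$\delta<\omega_1$. This fails for $z_\beta$ with
$\beta\in B\setminus\delta$.
\end{proof}

We quote three classical results.

\begin{fact}
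\label{classical}
\hfill
\begin{enumerate}
\item (Kat\v{e}tov \cite{Ka}) If $X\times Y$ is hereditarily normal, then
either $X$ is perfectly normal or every countable subset of $Y$ is
closed.
\item (\v{S}ne\u{\i}der \cite{Sn}) A compact space whose diagonal is a
$G_\delta$ set is metrizable.
\item (Nyikos \cite{GN}) If there is a Q--set, then there is a
non--metrizable compact space with a hereditarily normal square.
\end{enumerate}
\end{fact}

\begin{thm}
\label{equiv}
Assume \Pp. The following are equivalent.
\begin{enumerate}
\item There is no Q--set.
\item Whenever $X$ and $Y$ are infinite compact spaces and $X\times Y$ is
hereditarily normal, $X\times Y$ is perfectly normal.
\item Every compact space with a hereditarily normal square is
metrizable.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (1), and let $X$ and $Y$ be as in (2). An infinite compact space
has a countable subset that is not closed, so by Fact \ref{classical}(1)
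both $X$ and $Y$ are perfectly normal. Being compact, they are then first
countable and hereditarily Lindel\"of. In particular they have countable
spread.

By Conclusion \ref{concccc}, $X\times Y$ is ccc. It is also first
countable and hereditarily normal, so it has countable spread by Theorem
\ref{thmQ}. By Proposition \ref{propS} it is hereditarily Lindel\"of, and
hence perfectly normal. This proves (2).

If (2) holds and $X$ is an infinite compact space with a hereditarily
normal square, then the diagonal of $X$ is a $G_\delta$ set. So (3)
follows from Fact \ref{classical}(2). Finally, (3) implies (1) by Fact
\ref{classical}(3).
\end{proof}

\begin{conc}
\label{concKat}
Assume \Pp, or assume PID and $\mathfrak b>\ao$. Then Kat\v{e}tov's
problem has a positive answer if and only if there is no Q--set. In
particular, it has a positive answer if in addition $2^\az<2^\ao$.
\end{conc}

\section{Handling Compact L--spaces}

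To remove compact L--spaces we need to contradict the conclusion of Lemma
\ref{key}, by finding an infinite subset of $B$ that is almost disjoint
from all the sets $A_\beta$. There are $\ao$ of these, and we cannot
appeal to $\mathfrak p>\ao$. We will see, however, that on a suitable
countable set they all lie in a single $F_\sigma$ ideal. Since there are
only $2^\az$ such ideals, they can all be dealt with without disturbing
$2^\az<2^\ao$.

An \emph{$F_\sigma$ ideal} on a countably infinite set $D$ is an ideal
that is $F_\sigma$ as a subset of $2^D$, contains all finite subsets of
$D$, and does not contain $D$.

\begin{defn}
\Fp\ is the statement that whenever $\jd$ is an $F_\sigma$ ideal on
$\omega$ and $\mathcal A\subs\jd$ has size at most $\ao$, some infinite
subset of $\omega$ has finite intersection with every member of
$\mathcal A$.
\end{defn}

\begin{thm}
\label{thmprec}
Assume \Pp\ and \Fp. Every space of countable spread has precaliber
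$\ao$.
\end{thm}
\begin{proof}
Let $X$ have countable spread, and let $U_\alpha$ for $\alpha<\omega_1$
be non--empty open sets. Call $a\subs\omega_1$ \emph{centered} if
$\bigcap_{\alpha\in s}U_\alpha\neq\emptyset$ for every non--empty finite
$s\subs a$. Suppose that no uncountable set is centered. Pick
$x_\alpha\in U_\alpha$, and let $A_\beta$ and $B$ be as in Lemma
\ref{key}.

\begin{claim}
For some $\delta<\omega_1$, the set $B\cap\delta$ is not a union of
finitely many centered sets.
\end{claim}
\begin{proof}
Otherwise there is a single $n$ such that $B\cap\delta$ is a union of $n$
centered sets for uncountably many $\delta$, and hence for all $\delta$.
Choose $h_\delta:B\cap\delta\to n$ with centered fibers. Fix an
ultrafilter $\mathcal U$ on $\omega_1$ containing the co--countable sets,
and for $\alpha\in B$ let $h(\alpha)$ be the value that
$h_\delta(\alpha)$ takes for $\mathcal U$--almost all $\delta$. Each
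finite subset of a fiber of $h$ is contained in a fiber of some
$h_\delta$. So the fibers of $h$ are centered, and one of them is
uncountable, a contradiction.
\end{proof}

Fix such a $\delta$ and let $D=B\cap\delta$. Singletons are centered, so
$D$ is infinite. The family $\mathcal K$ of centered subsets of $D$ is
closed under taking subsets. It is also closed in $2^D$, since the
failure of a set to be centered is witnessed by a finite subset. Let
$$\jd=\bigcup_{0<n<\omega}
\{a_1\cup\dots\cup a_n:a_1,\dots,a_n\in\mathcal K\}.$$
The $n$th term is a continuous image of $\mathcal K^n$, and so is
compact. By the claim, $D\notin\jd$. Thus $\jd$ is an $F_\sigma$ ideal on
$D$.

For each $\beta<\omega_1$, the point $x_\beta$ witnesses that
$A_\beta\cap D$ is centered, so $A_\beta\cap D\in\jd$. By \Fp, some
infinite subset of $D$ has finite intersection with every $A_\beta$. This
contradicts the choice of $B$.
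\end{proof}

\begin{conc}
\label{concL}
Assume \Pp\ and \Fp, and let $K$ be a compact space of countable
tightness. Then every subspace of $K$ of countable spread is hereditarily
separable. In particular $K$ contains no L--space, and there are no
compact L--spaces.
\end{conc}
\begin{proof}
Countable spread passes to subspaces, so it is enough to rule out a
non--separable $Y\subs K$ of countable spread. Taking closures in $K$,
choose $y_\alpha\in Y$ and open sets $W_\alpha\ni y_\alpha$ for
$\alpha<\omega_1$ such that
\begin{equation}
\label{left}
\cl W_\alpha\cap\cl\{y_\beta:\beta<\alpha\}=\emptyset.
\end{equation}
Let $L=\{y_\alpha:\alpha<\omega_1\}$. By Theorem \ref{thmprec} applied to
$L$, there is an uncountable $A$ such that
$\{W_\alpha\cap L:\alpha\in A\}$ has the finite intersection property. By
compactness there is a point
$$z\in\bigcap_{\alpha\in A}\cl(W_\alpha\cap L).$$
Since $z\in\cl L$ and $K$ has countable tightness,
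$z\in\cl\{y_\beta:\beta<\delta\}$ for some $\delta<\omega_1$. Any
$\alpha\in A\setminus\delta$ now contradicts (\ref{left}).

For the last assertion, note that a hereditarily Lindel\"of space has
countable spread, and is first countable if it is compact.
\end{proof}

\section{The Iteration}

It remains to obtain \Pp\ and \Fp\ together with $2^\az<2^\ao$. We use the
$\aleph_2$--p.i.c.\ of \cite[Chapter VIII]{Sh} only through the following
two facts.

\begin{fact}[{\cite[Section 2, Conclusion 1]{ENS}}]
\label{ENSfact}
Assume CH, and let $\I$ list all P--ideals of countable subsets of
$\omega_1$. There is a proper notion of forcing $P(\I)$ that satisfies
the $\aleph_2$--p.i.c., adds no new countable sets of ordinals, and has
the following property. In the extension, for each $\id$ on the list
there is an uncountable $B\subs\omega_1$ such that either all countable
subsets of $B$ are in $\id$, or no infinite subset of $B$ is in $\id$.
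\end{fact}

\begin{fact}[{\cite[Chapter VIII, Section 2]{Sh}}]
\label{picfact}
Assume CH. Every proper notion of forcing of size at most $\ao$ satisfies
the $\aleph_2$--p.i.c. If
$\langle P_\alpha,\dot Q_\alpha:\alpha<\omega_2\rangle$ is a countable
support iteration of proper notions of forcing that satisfy the
$\aleph_2$--p.i.c., then $P_\alpha$ forces CH for each
$\alpha<\omega_2$, and $P_{\omega_2}$ is proper and has the
$\aleph_2$--c.c.
\end{fact}

Let $V$ satisfy CH and $2^\ao>\aleph_2$. Call a countable support
iteration $\langle P_\alpha,\dot Q_\alpha:\alpha<\omega_2\rangle$
\emph{gentle} if
\begin{itemize}
\item each $\dot Q_\alpha$ is forced to be proper and to satisfy the
$\aleph_2$--p.i.c.,
\item for successor $\alpha$, $\dot Q_\alpha$ adds a real that eventually
dominates all reals of $V^{P_\alpha}$, and
\item for limit $\alpha$, $\dot Q_\alpha$ is the poset $P(\I)$ of
$V^{P_\alpha}$, possibly followed by further forcing.
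\end{itemize}
The iteration of \cite[Section 4]{ENS} is gentle. It starts from
$2^\ao=\aleph_{17}$, uses Laver forcing at successor stages, and at limit
stages follows $P(\I)$ by a poset that adds free sequences to certain
countably compact spaces.

Let $G$ be generic for a gentle iteration, and write $G_\alpha$ for its
restriction to $P_\alpha$. By Fact \ref{picfact}, cardinals and
cofinalities are preserved, and each subset of $\omega_1$ in $V[G]$ lies
in some $V[G_\alpha]$ with $\alpha<\omega_2$. Since these models satisfy
CH,
\begin{equation}
\label{arith}
V[G]\models 2^\az\leq\aleph_2<2^\ao.
\end{equation}
We also use the standard property of countable support iterations of
proper forcing that, if $\cf(\alpha)=\omega_1$, then every real of
$V[G_\alpha]$ lies in $V[G_\beta]$ for some $\beta<\alpha$. The same then
holds for countable subsets of $\omega_1$ and for $\omega$--sequences of
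such sets.

\begin{prop}
\label{Pholds}
Every gentle iteration forces \Pp.
\end{prop}
\begin{proof}
Work in $V[G]$. Let $\langle A_\xi:\xi<\omega_1\rangle$ be given, and fix
$\alpha_0<\omega_2$ such that this sequence is in $V[G_{\alpha_0}]$. Let
$\id$ be the ideal of countable subsets of $\omega_1$ that have finite
intersection with every $A_\xi$.

Alternative (b) of \Pp\ need not survive further forcing, so we choose the
stage at which to use Fact \ref{ENSfact} with some care. For each
$\beta<\omega_2$, there are only $\ao$ countable subsets of $\omega_1$ in
$V[G_\beta]$. So there is $F(\beta)<\omega_2$ such that
\begin{quote}
if $D\in V[G_\beta]$ is a countable subset of $\omega_1$ and some
infinite subset of $D$ is in $\id$, then some infinite subset of $D$ is
in $\id\cap V[G_{F(\beta)}]$.
\end{quote}
Fix $\alpha<\omega_2$ of cofinality $\omega_1$ that is above $\alpha_0$
and closed under $F$. Put $\id_\alpha=\id\cap V[G_\alpha]$. This is the
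ideal defined from $\langle A_\xi:\xi<\omega_1\rangle$ in $V[G_\alpha]$,
so it belongs to that model.

\begin{claim}
$V[G_\alpha]\models\id_\alpha$ is a P--ideal.
\end{claim}
\begin{proof}
Let $\langle C_n:n<\omega\rangle\in V[G_\alpha]$ be a sequence of members
of $\id_\alpha$. It lies in $V[G_\beta]$ for some successor ordinal
$\beta$ with $\alpha_0<\beta<\alpha$. Choose the injection $e$ of Claim
\ref{pideal} in $V[G_\beta]$. Then every $f_\xi$ is in $V[G_\beta]$, so
all of them are eventually dominated by one real in $V[G_{\beta+1}]$.
Claim \ref{pideal} gives the required $C\in\id_\alpha$.
\end{proof}

Let $H$ be the $P(\I)$--generic filter over $V[G_\alpha]$ that is added
at stage $\alpha$. Let $B\in V[G_\alpha][H]$ be the uncountable set that
Fact \ref{ENSfact} provides for $\id_\alpha$.

Suppose first that all countable subsets of $B$ in $V[G_\alpha][H]$ are
in $\id_\alpha$. Then each $B\cap A_\xi$ is finite, so (a) holds.

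Suppose instead that no infinite subset of $B$ is in $\id_\alpha$. If (b)
fails for $B$ in $V[G]$, then some countably infinite subset of $B$ is in
$\id$. It is contained in $D=B\cap\gamma$ for some $\gamma<\omega_1$.
Since $P(\I)$ adds no countable sets of ordinals, $D\in V[G_\alpha]$, and
so $D\in V[G_\beta]$ for some $\beta<\alpha$. But then $D$ has an
infinite subset in $\id\cap V[G_{F(\beta)}]\subs\id_\alpha$, a
contradiction. So (b) holds.
\end{proof}

We can now answer the first question of \cite{ENS}.

\begin{thm}
\label{MAIN}
In the model of \cite[Section 4]{ENS}, and in the extension by any gentle
iteration, $2^\az<2^\ao$ and every compact space with a hereditarily
normal square is metrizable. More generally, every hereditarily normal
product of two infinite compact spaces is perfectly normal.
\end{thm}
\begin{proof}
By (\ref{arith}) there is no Q--set, and \Pp\ holds by Proposition
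\ref{Pholds}. Apply Theorem \ref{equiv}.
\end{proof}

For the second question we change the successor steps. Given an
$F_\sigma$ ideal $\jd$ on $\omega$, let $M(\jd)$ be the usual
Mathias--Prikry forcing. Its conditions are the pairs $(s,a)$ with
$s\subs\omega$ finite and $a\in\jd$, and $(s',a')$ extends $(s,a)$ if
$$s'\supseteq s,\qquad a'\supseteq a,\qquad
(s'\setminus s)\cap a=\emptyset.$$
This poset is $\sigma$--centered. Every member of $\jd$ is co--infinite,
so the union of the first coordinates in a generic filter is infinite.
That union has finite intersection with every ground model member of
$\jd$.

\begin{thm}
\label{MAIN2}
If ZFC is consistent, then so is ZFC together with $2^\az<2^\ao$ and all
of the following.
\begin{enumerate}
\item Every space of countable spread has precaliber $\ao$.
\item No compact space of countable tightness contains an L--space. In
particular, there are no compact L--spaces.
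\item For first countable compact spaces, the following are equivalent:
countable spread, hereditary separability, perfect normality, and being
hereditarily normal and ccc.
\item Every compact space with a hereditarily normal square is
metrizable.
\end{enumerate}
\end{thm}
\begin{proof}
Start with a model of CH and $2^\ao>\aleph_2$. At limit stages use the
iterands of \cite[Section 4]{ENS}, or just $P(\I)$. At a successor stage
$\alpha$, let $Q_\alpha$ be the finite support product, formed in
$V[G_\alpha]$, of Hechler forcing and of all the posets $M(\jd)$, where
$\jd$ is an $F_\sigma$ ideal on $\omega$. A finite support product of
$\sigma$--centered posets is ccc. By induction $V[G_\alpha]$ satisfies
CH, so $Q_\alpha$ has size $\ao$ and satisfies the $\aleph_2$--p.i.c.\ by
Fact \ref{picfact}. The iteration is therefore gentle, and $V[G]$
satisfies $2^\az<2^\ao$, \Pp, and (4).

To check \Fp, let $\jd$ be an $F_\sigma$ ideal on $\omega$ in $V[G]$, and
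let $\mathcal A\subs\jd$ have size at most $\ao$. Choose a successor
$\alpha$ such that $V[G_\alpha]$ contains $\mathcal A$ and a code for
$\jd$. In $V[G_\alpha]$ this code defines the set $\jd\cap V[G_\alpha]$,
which is an $F_\sigma$ ideal there and includes $\mathcal A$. The
corresponding factor of $Q_\alpha$ adds an infinite set having finite
intersection with every member of $\mathcal A$.

Now (1) is Theorem \ref{thmprec}, and (2) is Conclusion \ref{concL}. For
(3), let $K$ be first countable and compact. If $K$ has countable spread,
then it is hereditarily separable by Conclusion \ref{concL} and perfectly
normal by Proposition \ref{propS}. Each of these two properties implies
countable spread. A perfectly normal compact space is hereditarily normal
and ccc. Conversely, if $K$ is hereditarily normal and ccc, then it has
countable spread by Theorem \ref{thmQ}, because there is no Q--set.
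\end{proof}

\bigskip

Theorem \ref{MAIN} goes around the obstacle identified in \cite{ENS}
rather than removing it. A compact L--space in the unmodified model would
have property K, and its square would not be hereditarily normal, but we
have not decided whether such a space exists there.

\begin{problem}
Does \Pp\ alone imply that there are no compact L--spaces?
\end{problem}

Under PID, Conclusion \ref{concKat} leaves only the case
$\mathfrak b=\ao$ of Kat\v{e}tov's problem open. Gruenhage's example
covers the part of this case in which CH holds.

\begin{problem}
Does $\mathfrak b=\ao$ imply that there is a non--metrizable compact
space with a hereditarily normal square?
\end{problem}

If it does, then under PID a positive answer to Kat\v{e}tov's problem is
equivalent to the conjunction of $\mathfrak b>\ao$ and the absence of
Q--sets.

\end{document}
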